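\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{The cycle lengths missing from a $4$-connected planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar Tur\'an problem for cycles asks how many edges force a cycle of length $k$ in a planar graph. Bondy (1973) conjectured that $4$-connectivity alone forces all lengths, with at most one exception. We prove that this holds outside boundedly many scales: the lengths missing from a $4$-connected planar graph lie in at most $C$ intervals of the form $[2^j,2^{j+1})$, where $C$ is an absolute constant. If the graph has $n$ vertices and no face longer than $\ell$, then it has cycles of all lengths from $C\ell$ to $n/C$. We also show that a $4$-connected $C_k$-free planar graph with $k\ge C$ and $n\ge Ck$ has at most $(3-c)n$ edges, where $c>0$ does not depend on $k$.
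\end{abstract}
{\small\textbf{\textit{Keywords---}} Planar Tur\'an number, Cycle spectrum, Pancyclic graph}

\section{Introduction and Main Results}
All graphs below are finite and simple, and plane graphs are drawn on the sphere. We write $C_k$ for the cycle of length $k$. A face is identified with its boundary cycle, $|f|$ is the length of the face $f$, and an $i$-face is a face of length $i$.

The planar Tur\'an number $ex_\p(n,H)$ is the largest size of an $H$-free planar graph of order $n$. Sharp bounds for $H=C_k$ were found by Dowden \cite{Dow} for $k=4,5$ and by Ghosh et al.\ \cite{GGMPX} for $k=6$. The case $k=7$ is due to Gy\H{o}ri, Li and Zhou \cite{GLZ} and, independently, to Shi, Walsh and Yu \cite{SWY7}. For long cycles, counting edges is a weak way to force $C_k$: by \cite{CLLS,GVZ,SWY},
\[ex_\p(n,C_k)=3n-\Theta(n/k^{\log_23})\qquad\text{for large }n.\]
The constructions rely on cuts with at most three vertices. It has long been expected that, once such cuts are excluded, no assumption on the number of edges is needed. Tutte \cite{Tut} proved this for $k=n$.

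\begin{conjecture}[Bondy \cite{Bon}, Malkevitch \cite{Mal}]\label{conj}
A $4$-connected planar graph on $n$ vertices contains $C_k$ for all $3\le k\le n$ with at most one exception. If it contains $C_4$, there is no exception.
\end{conjecture}

Few individual lengths are known to occur. They are $3,5,6$, the lengths from $n-7$ to $n$, and the lengths from $\lfloor n/2\rfloor$ to $\lceil n/2\rceil+3$. The last range is due to Lo \cite{Lo}, whose paper also gives the history of the others. Mohar and Shantanam \cite{MS} showed that at least $\lceil n/2\rceil+1$ lengths occur. Cui and Lo \cite{CL} showed that a $3$-connected planar graph of circumference at least $k\ge4$ has a cycle with length in $[k,2k+3]$.

Our main tool is a sufficient condition for a cycle of exactly prescribed length.

\begin{theorem}\label{pt}
There is a constant $C_0$ with the following property. Let $G$ be a $4$-connected plane graph with $n$ vertices and $t$ triangular faces, and let $C_0\le k\le n/C_0$. If at most $t/(C_0k)$ faces of $G$ are longer than $k/C_0$, then $G$ contains $C_k$.
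\end{theorem}

The proof runs as follows. As in \cite{Lo}, the faces inside a cycle that encloses no vertex form a weighted tree, and its subtrees give cycles. If these faces are short, we get a cycle of length $k+o(k)$. To remove the error we construct a small part of the cycle whose length can take $\Omega(k)$ consecutive values (Lemmas \ref{switch}--\ref{quiet}). Lemma \ref{frames} uses Tutte cycles to supply the trees. Euler's formula then shows that one of the trees is next to enough $3$-faces or $4$-faces for the construction to work.

For a given graph, the hypothesis of Theorem \ref{pt} can fail at only boundedly many scales. This gives our main result.

\begin{theorem}\label{mt}
There is a constant $C$ such that, for every $4$-connected planar graph $G$ on $n$ vertices, the integers $k\in[3,n]$ for which $G$ is $C_k$-free lie in at most $C$ intervals of the form $[2^j,2^{j+1})$.
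\end{theorem}

\begin{corollary}\label{harm}
In a $4$-connected planar graph on $n$ vertices, the reciprocals of the cycle lengths sum to $\ln n-O(1)$, and all but $O(1)$ of the powers of two up to $n$ are cycle lengths.
\end{corollary}

\begin{corollary}\label{faces}
A $4$-connected plane graph on $n$ vertices with no face longer than $\ell$ contains $C_k$ whenever $C_0\ell\le k\le n/C_0$.
\end{corollary}

\begin{corollary}\label{tur}
If $k\ge 6C_0$ and $n\ge C_0k$, then a $4$-connected $C_k$-free planar graph on $n$ vertices has at most $3n-6-(n-2)/(C_0^2+1)$ edges.
\end{corollary}

None of these statements holds for $3$-connected planar graphs, since a triangulation can have circumference $O(n^{\log_32})$ \cite{MM}. We do not prove Conjecture \ref{conj} itself: our argument gives no information inside the exceptional intervals. We also do not compute the constants.

\section{Definitions and Preliminaries}
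Besides Tutte's theorem that $4$-connected planar graphs are Hamiltonian, we use two published results. The first is a special case of the Three Edge Lemma.

\begin{theorem}[Thomas and Yu \cite{TY}]\label{tutte}
Let $e_1,e_2$ be edges of the outer cycle of a $2$-connected plane graph $G'$. There is a cycle $Z$ through $e_1$ and $e_2$ such that every component of $G'-V(Z)$ has at most three neighbours on $Z$, and at most two if it meets the outer cycle.
\end{theorem}

\begin{theorem}[Lev \cite{Lev}]\label{lev}
Let $A_1,\dots,A_m\subseteq[0,l]$ be sets of at least $a\ge3$ integers each, none contained in an arithmetic progression of difference greater than $1$. If $m\ge2\lceil(l-1)/(a-2)\rceil$, then $A_1+\dots+A_m$ contains $m(a-1)+1$ consecutive integers.
\end{theorem}

Let $G$ be a $4$-connected plane graph with $t$ triangular faces. Two faces that meet do so in one vertex or one edge. Deleting a vertex $v$ from the faces at $v$ leaves a cycle, the \textbf{rim} of $v$. Euler's formula gives
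\begin{equation}\label{euler}
t=8+\sum_{|f|\ge5}(|f|-4)+\sum_v(\deg v-4).
\end{equation}

\paragraph{The setting.} Suppose that Theorem \ref{pt} is false, and take a counterexample $(G,k)$ for each $C_0=1,2,\dots$. Put $s=\max\{5,\lceil k/C_0\rceil\}$. Call a face \textbf{long} if its length exceeds $s$ and \textbf{short} otherwise, and let $h$ be the number of long faces. Along this sequence,
\begin{equation}\label{setting}
k\to\infty,\qquad n/k\to\infty,\qquad s=o(k),\qquad hk=o(t).
\end{equation}
Until the end of Section \ref{secpt}, asymptotic notation refers to this sequence, and we pass to subsequences freely. It suffices to find $C_k$ in a sufficiently late member. By planarity, the vertices lying on two or more long faces have $O(h)$ incidences with long faces in total.

\begin{definition}
If a cycle has no vertex on one side, the faces on that side form a tree, two faces being adjacent when they share an edge. We call this a \textbf{face tree}. The \textbf{weight} of a face $f$ is $|f|-2$, and $w(W)$ is the total weight of a set $W$ of faces. The boundary $\partial W$ of a face tree $W$ is a cycle of length $w(W)+2$ through all vertices of $W$.
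\end{definition}
A subtree of a face tree is a face tree. The faces of $W$ that meet a given subpath of $\partial W$ form a subtree. The components left when a subtree $S$ is deleted are the \textbf{branches} at $S$. Each is attached along one edge of $\partial S$.

\begin{definition}
A $4$-face is \textbf{flawed} if it meets some long face in exactly one vertex, or if it has a vertex that lies on no long face and either has degree at least $5$ or lies on a face of length at least $5$. The \textbf{defect} of a short face $f$ is $|f|-4$ if $|f|\ge5$, is $1$ if $f$ is a flawed $4$-face, and is $0$ otherwise. The defect of a set of faces is the sum of their defects, and $\Phi$ is the defect of the set of all short faces.
\end{definition}

\begin{definition}
A \textbf{strip} is a $2$-connected outerplane subgraph of $G$ whose inner regions, called \textbf{cells}, form a path, together with a chosen outer edge of the first cell and one of the last cell. These two edges and the chords are its \textbf{rungs}. The rest of the outer cycle consists of two paths, the \textbf{rails}, which we direct from the first rung to the last. A cell need not be a face of $G$.

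A \textbf{switch of step} $d\in\{1,2\}$ consists of a substrip, its \textbf{zone}, and a set $K$ of vertices of the zone, its \textbf{core}, which meets each rail in a nonempty subpath. We require the following.
\begin{enumerate}
\item[(S1)] Each end of the first rung of the zone is joined to each end of its last rung by two paths whose inner vertices are in $K$ and whose lengths differ by $d$.
\item[(S2)] $G-K$ contains a path of length $o(k)$, the \textbf{bypass}, from a vertex of the strip before $K$ to a vertex of the strip after $K$.
\end{enumerate}
Switches are \textbf{disjoint} if their zones are vertex-disjoint.
\end{definition}
By following a rail and using (S1) in $r$ disjoint switches of step $d$, we get paths of lengths $a,a+d,\dots,a+rd$ for some $a$. We may also change rails in any switch. At most two disjoint zones meet a given rung, and we drop such switches without comment when they are in the way.

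\section{Lemmas for proving Theorem \ref{pt}}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] In a $2$-connected graph containing a triangle, any two distinct vertices are joined by two paths whose lengths differ by one.
\item[(b)] In a face tree $W$ of short faces, any two distinct vertices are joined by a path whose length is within $s$ of $|\partial W|/2$.
\item[(c)] Let $S$ be a subtree of a face tree of short faces, and let $R$ be a subpath of $\partial S$ such that the branches attached along $R$ have total weight at least $k$. Suppose that the ends of $R$ are joined by paths of $s$ consecutive lengths, all at most $k-|E(R)|$, whose inner vertices avoid $R$ and these branches. Then $G$ contains $C_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Join the two vertices to the triangle by disjoint paths, and go round the triangle in either direction.

(b) Let $\Pi$ be a minimal path of faces containing both vertices. We can turn one arc of $\partial W$ between them into the other by moving across one face at a time. First remove the branches on one side of $\Pi$ leaf by leaf, then cross the faces of $\Pi$ in order, and then add the branches on the other side. Each move changes the length by less than $s$, and the two arcs have average length $|\partial W|/2$.

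(c) Reroute $R$ round the faces of the branches, adding them one at a time. Each step increases the length by less than $s$.
\end{proof}

\begin{lemma}\label{switch}
Let $U$ be a strip.
\begin{enumerate}
\item[(a)] Let $abb'$ be a cell with rungs $ab$ and $ab'$. Suppose that $\deg a=O(1)$, that $a$ lies on no long face and on neither end rung of $U$, and that the cells containing $a$ are faces of $G$. Then these cells form the zone of a switch of step $1$ whose bypass lies in the rim of $a$.
\item[(b)] If four consecutive cells are unflawed $4$-faces, then the middle two form the zone of a switch of step $2$ with a bypass of bounded length. All vertices of this zone have degree $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the core consist of $a$ and the vertices of the zone on the other rail. For (S1), follow that rail, using the end rungs of the zone if necessary, and take either $bb'$ or $bab'$. The part of the rim of $a$ that comes from faces outside the zone joins the two rail neighbours of $a$. It avoids the core and has length $O(s)$.

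(b) Let $f,g$ be the middle cells and let $K$ be their six vertices. Suppose that one of them meets a long face $F$. It then shares an edge with $F$, so an end $v$ of one of its rungs lies on $F$. Both cells at this rung are unflawed, so both share an edge at $v$ with $F$. This gives $\deg v=3$, which is impossible. Hence the vertices of $K$ have degree $4$ and lie only on faces of length at most $4$.

The end rungs of the zone are disjoint, because a common vertex would have degree at least $5$. Any two vertices of the $2\times3$ grid $f\cup g$ are joined in it by two paths whose lengths differ by $2$. This proves (S1).

No other face contains both a vertex $y\in f-g$ and a vertex $y'\in g-f$. Otherwise there is a closed curve that crosses $f$ diagonally from $y$, crosses $g$ to $y'$, and returns through that face. It meets $G$ in three vertices and separates the remaining two vertices of $f$. So every other face meeting $K$ meets it in a vertex or an edge, and leaves a nonempty path when $K$ is deleted. Going round $f\cup g$, consecutive paths share a vertex. Their union is connected, has bounded size, and meets the cells just before and just after the zone. This proves (S2).
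\end{proof}

A cycle running along both rails of a strip cannot use the switches. The next lemma uses the bypasses to make room.

\begin{lemma}\label{link}
Let $U$ be a strip with last rung $pq$, and with $j\ge1$ disjoint switches of step $d$ avoiding the end rungs. Let $B$ be a $2$-connected subgraph of $G$ whose vertices in $U$ are exactly the ends of the first rung. Bypasses are allowed to start in $B$. Let $X$ be a set of vertices outside $B\cup U$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There are a switch and a vertex $v\in X$ such that, for either rail, some path joins $v$ to the last vertex of the zone on that rail. This path lies in the union of $B$, $U$ and the bypass of the switch. It meets $X$ only in $v$ and uses no vertex of $U$ after the zone.
\item[(b)] For some $a$, the union of $B$, $U$ and the bypasses contains $p$--$q$ paths avoiding $X$ of all lengths $a+id$ with $0\le i\le j/6$.
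\end{enumerate}
If $B$ contains a triangle, the paths can be chosen so that each has a companion with the same properties that is longer by one.
\end{lemma}
\begin{proof}
On each bypass take the first vertex $v$ that is after the core or in $X$, and the last earlier vertex $u$ that is before the core or in $B$. The $u$--$v$ subpath has no inner vertex in $B\cup U\cup X$. Call it a \emph{link}.

Suppose that some link ends in $X$. Follow it from $v$ to $u$. If $u\notin B$, go back along the rail of $u$ and cross $B$ to the other rail. If $u\in B$, cross $B$ to a rail not starting at $u$. Follow this rail to the zone and use (S1). This gives (a).

Now suppose that no link ends in $X$. Divide the links into classes by taking the transitive closure of the relation of sharing an inner vertex. Each class contains a path from the start $u$ of the link of its first switch to the end $v$ of the link of its last switch, with no inner vertex in $B\cup U\cup X$. These paths are internally disjoint.

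Number the zones $1,\dots,j$. For such a path, let $\alpha$ be the last zone with a vertex at or before $u$ on the rail of $u$, with $\alpha=0$ if there is none or if $u\in B$. Let $\beta$ be the first zone with a vertex at or after $v$ on the rail of $v$, with $\beta=j+1$ if there is none. The intervals $[\alpha,\beta]$ cover $\{1,\dots,j\}$. By taking every other member of a minimal subcover, we find pairwise disjoint ones containing at least $j/2$ integers in total.

Start with the two rails, and modify them in each chosen interval as follows. The path arriving at $u$ goes directly to $v$ and continues along the rail of $v$. The other path uses the first switch of the class to reach the rail not containing $v$. It can also use every switch strictly between $\alpha$ and $\beta$, since the first path now avoids their cores. If $u\in B$, the first path starts at $u$, and the second starts on a rail not containing $u$.

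The modifications in disjoint intervals do not interfere. An interval with $m$ elements provides at least $\max\{1,m-2\}\ge m/3$ usable switches. Joining the starts of the two paths inside $B$ gives (b). In both cases the last assertion follows from Lemma \ref{basic}(a).
\end{proof}

Let $x$ be a vertex of a face tree $W$. A \textbf{parity ear of $W$ at $x$} consists of a path $xy\dots v$ of length $o(k)$ and a common neighbour $z$ of $x$ and $y$. Here $v\ne x$ is a vertex of $W$, possibly $v=y$, the path has no inner vertex in $W$, and $z$ lies neither in $W$ nor on the path. A parity ear provides two $x$--$v$ paths whose lengths differ by one.

\begin{lemma}\label{strip}
Let $U\cup W'$ be a face tree of short faces, where $U$ is a strip with at most $k/100$ vertices and $W'$ is a branch of weight at least $2k$ attached along its last rung $pq$. Suppose that a rung divides $U$ into an initial part $U_0$ and a final part $U_1$ such that
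\begin{enumerate}
\item[(i)] $U_1$ contains $r=\Omega(k)$ disjoint switches of step $d$;
\item[(ii)] $U_0$ has at most $r/10$ vertices and contains $\Omega(k)$ disjoint switches of step $d$, whose bypasses have at most $k/10$ vertices together;
\item[(iii)] if $d=2$, there is a vertex $x$ of the first cell at which every subtree $W$ with $U\subseteq W\subseteq U\cup W'$ has a parity ear.
\end{enumerate}
Then $G$ contains $C_k$.
\end{lemma}
\begin{proof}
Let $p_0$ be the end of the dividing rung on the rail of $p$. The switches of $U_1$ give $p_0$--$p$ paths of lengths $a,a+d,\dots,a+rd$ that avoid $q$ and $U_0-p_0$. Choose a subtree $W''$ of $W'$ containing $pq$ with
\[|\partial W''|=2(k-a-r/2)+O(s),\]
and put $X=V(W'')-\{p,q\}$. Each of the following two outcomes gives $C_k$.

\emph{Outcome 1.} Some $v\in X$ is joined to $p_0$ by a path of length at most $r/10+o(k)$ whose inner vertices avoid $X$ and $U_1-U_0$. If $d=2$, we require two such paths whose lengths differ by one. By Lemma \ref{basic}(b), $W''$ has a $p$--$v$ path of length $k-a-r/2+O(s)$. A suitable setting of the switches in $U_1$ completes a cycle of length $k$.

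\emph{Outcome 2.} There are $p$--$q$ paths avoiding $X$ of $\Omega(k)$ consecutive lengths, all at most $k/2$. Then Lemma \ref{basic}(c) applies with $R=pq$ and the branch $W''$.

If $d=1$, apply Lemma \ref{link} with the first cell as $B$, the rest of $U$ as the strip, and the switches of $U_0$. Its two conclusions give the two outcomes.

Let $d=2$. Take a parity ear of $U\cup W''$ at $x$, with other end $v$. Let $B_0$ be an initial part of $U_0$ containing half of the switches of $U_0$.
\begin{itemize}
\item If $v\in X$, the ear and an $x$--$p_0$ path in $U_0$ give Outcome 1.
\item If $v\in B_0$, the union $B$ of $B_0$ and the ear is $2$-connected and contains a triangle. Apply Lemma \ref{link} to $B$, the rest of $U$, and the other switches of $U_0$.
\item If $v\in U-B_0$, start at the last vertex of the rail of $v$, go back to $v$, and follow the ear to $x$. Then go forward through the switches of $B_0$, leave the last of them on the rail not containing $v$, and follow that rail to its end. This gives Outcome 2.\qedhere
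\end{itemize}
\end{proof}

\begin{lemma}\label{pigeon}
Let $U\cup W'$ be a face tree of short faces with defect $o(k)$. Suppose that $U$ is a strip of weight at most $k/2$ containing $\Omega(k)$ triangular faces, and that $W'$ is a branch of weight at least $k$ attached along its last rung. Then $G$ contains $C_k$.
\end{lemma}
\begin{proof}
Put $u=w(U)$ and $J=[k-2-u,k-2]$. A face has weight at most $2$ plus its defect, and a $3$-face has weight $1$. So $U$ has at least $u/2+\Omega(k)$ faces. As $U'$ ranges over the final parts of $U$, the number $k-2-w(U')$ takes that many values in $J$. Now grow a subtree of $W'$ from the last rung, one face at a time. Its weight takes at least $u/2-o(k)$ values in $J$. The two sets of values intersect, which gives a subtree of weight $k-2$.
\end{proof}

Given $\theta=o(1)$, call a vertex \textbf{mild} if it lies on at most one long face and the non-triangular short faces at it have total length at most $\theta k$.

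\begin{lemma}\label{quiet}
Let $\tau$ be a $3$-face whose vertices are mild. If a face tree $W_0$ of short faces has weight at least $2000k$, has defect $o(k)$, and contains a vertex of $\tau$, then $G$ contains $C_k$.
\end{lemma}
\begin{proof}
We first find a subtree $T_0$ of weight at least $400k$ that contains a vertex $x$ of $\tau=xyz$ and misses $z$. Choose a face $c$ of $W_0$ such that every branch at $c$ has at most half of the weight. If $c=\tau$, take the heaviest branch. Otherwise let $g$ be a face nearest to $c$ that meets $\tau$. Then $g\ne\tau$, so $g$ misses a vertex $z$ of $\tau$. The faces containing $z$ lie in one branch at $c$ and avoid the path from $c$ to $g$. Delete them and take the component containing $c$. In either case, fix a face $g$ of $T_0$ containing $x$.

Every subtree $W$ of $T_0$ containing $g$ has a parity ear at $x$. Indeed, the edges of the rim of $x$ that come from short faces at $x$ form a path or a cycle. So they contain a path $Q$ from a vertex $v\in W$ to $z$ with no other vertex in $W$. If an edge of $Q$ forms a $3$-face with $x$, let $y'z'$ be the first one, and take the path $xy'\dots v$ and the vertex $z'$. If there is no such edge and $y\notin W$, take the path $xz\dots v$ and the vertex $y$. If there is no such edge and $y\in W$, take the edge $xy$ and the vertex $z$. Since $x$ is mild, each of these paths has length $o(k)$.

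Root $T_0$ at $g$. The \emph{depth} of a face is the weight of the path from $g$ to that face.

\textbf{Case 1:} Some face of depth at least $k/200$ has a child whose descendant tree has weight at least $2k$.

Choose such a face of least depth, and let $U$ be the path from $g$ to it. Then $w(U)=k/200+O(s)$. By Lemma \ref{pigeon} we may assume that $U$ has $o(k)$ triangular faces. So all but $o(k)$ of its weight is in unflawed $4$-faces. Group the cells in fours and apply Lemma \ref{switch}(b). Every substrip of weight $\gamma k$ then contains $\gamma k/8-o(k)$ switches of step $2$. They are disjoint, because a vertex of degree $4$ lies on at most three cells. Now Lemma \ref{strip} applies, with $U_0$ an initial part of weight about $\gamma k$ for a small constant $\gamma$.

\textbf{Case 2:} There is no such face.

Let $W$ consist of the faces of depth at most $k/10$. Each maximal descendant tree whose parent has depth at least $k/200$ weighs less than $2k$. It either lies in $W$ or has weight at least $k/20$ in $W$. Hence $w(W)\ge w(T_0)/40\ge10k$.

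Take a parity ear of $W$ from $x$ to $v$, and let $\Pi$ be the path in $W$ from $g$ to a face containing $v$. One of the two $x$--$v$ arcs of $\partial\Pi$, say $R$, carries branches of $W$ of total weight at least $4k$. List the faces of these branches in depth-first order. Let $A$ be the shortest initial segment of weight at least $k$, and let $A'$ be the rest of the list. Let $Y\subseteq A$ consist of the last face of $A$ and its ancestors in its branch. Then $w(Y)\le k/10$.

We can reroute $R$ round $Y$, round any initial segment of $A-Y$, and independently round any initial segment of $A'$. With the ear, this gives cycles of lengths $a+\alpha+\beta$ and $a+\alpha+\beta+1$. Here $a\le k/5+o(k)$ is fixed, and $\alpha,\beta$ are the weights of the two segments. As the defect is $o(k)$, the numbers $\alpha$ and $\alpha+1$ cover all but $o(k)$ integers of $[0,k/2]$, while $k-a-\beta$ takes at least $k/4-o(k)$ values there. So one of these cycles has length $k$.
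\end{proof}

We next place almost all $3$-faces next to large trees of short faces. Put $M=10^4$.

\begin{definition}
A \textbf{frame} is a cycle $Z$ bounding a face tree $T(Z)$ of short faces of weight at least $Mk$, together with a set of \textbf{attached} $3$-faces such that the following hold.
\begin{enumerate}
\item[(F1)] The vertices of the attached faces lie on $Z$.
\item[(F2)] If a vertex $a$ of an attached face lies on no long face, then every face at $a$ has all its vertices on $Z$.
\item[(F3)] The chords of $Z$ that lie on both an attached face and a long face have their ends joined by pairwise edge-disjoint subpaths of $Z$.
\end{enumerate}
A \textbf{family} is a set of frames whose trees have no faces or edges in common and share only vertices of long faces.
\end{definition}

\begin{lemma}\label{frames}
There are four families such that all but $O(hk)$ triangular faces are attached to a frame in one of them.
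\end{lemma}
\begin{proof}
Let $H$ be a Hamiltonian cycle, and let $T_1,T_2$ be the face trees on its two sides. A \emph{part} is a component left when the long faces are deleted from $T_i$. It is \emph{large} if its weight is at least $Mk$, and \emph{small} otherwise. The boundaries of the large parts of $T_i$, with their own $3$-faces attached, form a family. If $h=0$ we are done, since $n/k\to\infty$. So let $h\ge1$.

Call a part \emph{pendant} if it is adjacent in $T_i$ to exactly one long face. Its boundary then consists of an edge of that face and a subpath of $H$, its \emph{arc}. If the arc of a small pendant part lies on the boundary of a large part of the other tree, attach its $3$-faces to that frame. Conditions (F1)--(F3) are preserved: a vertex on no long face is an inner vertex of the arc, and the arcs on one side are edge-disjoint.

There are $O(h)$ non-pendant parts, and $O(h)$ chords of $H$ that separate a long face from a long face or from a non-pendant part. Cut $H$ at the ends of these chords, and at two further vertices, into $O(h)$ paths. For each such path $J$ and each $i$, one of the following holds:
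\begin{itemize}
\item $J$ lies on the boundary of one non-pendant part of $T_i$;
\item there is a long face $F_i\in T_i$ such that every edge of $J$ lies on $F_i$ or on a pendant part adjacent to $F_i$.
\end{itemize}
If both $F_1$ and $F_2$ exist, cut $J$ also at their common vertices, of which there are at most two.

Discard the small non-pendant parts, and the small pendant parts whose arcs have been cut. They contain $O(hk)$ faces. Now fix $J$, and let $\mathcal S$ be the set of remaining small pendant parts of $T_1$ that have their arcs in $J$ and have not been attached. We will attach all but $O(k)$ of their $3$-faces to one frame whose vertices are inner vertices of $J$. Doing this for all $J$ gives a third family, and $T_2$ gives a fourth in the same way.

If $J$ lies on the boundary of a non-pendant part of $T_2$, then $\mathcal S$ is empty or $J$ has length $O(k)$. So assume that $F_1$ and $F_2$ both exist. A \emph{crossing} is a subpath of the interior of $J$ with one end on $F_1$, the other on $F_2$, and no inner vertex on either. The arc of a member of $\mathcal S$ has its ends on $F_1$. It either meets $F_2$ or lies within the arc of a small pendant part adjacent to $F_2$. So there is a crossing within distance $3Mk$ of it along $J$, unless it is that close to an end of $J$.

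Discard members of $\mathcal S$ of total arc length $O(k)$ at each end of $J$. If any members remain, and the implied constant is large enough, then there are disjoint crossings $R_1,\dots,R_6$ in this order on $J$ with the following property: all remaining arcs, and more than $Mk+2$ vertices, lie strictly between $R_3$ and $R_4$.

The paths $R_1$ and $R_6$, together with a path of $F_1$ and a path of $F_2$, bound a disc made of pendant parts. Let $G'$ be the subgraph in this disc. It is $2$-connected, its inner faces are short, and only vertices of $R_1\cup R_6$ have neighbours outside it. Apply Theorem \ref{tutte} with $e_1\in R_1$ and $e_2\in R_6$ to get a cycle $Z$.

Let $B$ be a component of $G'-V(Z)$. Since $G$ is $4$-connected, $B$ meets $R_1\cup R_6$. So $B$ lies outside $Z$ and has at most two neighbours on $Z$. It cannot meet both $F_1$ and $F_2$, as it would then separate $e_1$ from $e_2$. Thus every $R_i$ meeting $B$ contains a neighbour of $B$ on $Z$, and $B$ meets at most two of the $R_i$. Each crossing separates the disc, so $B$ misses the closed region between $R_3$ and $R_4$.

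Hence $Z$ bounds a face tree of short faces and contains every vertex of that region. Attach to $Z$ the $3$-faces of the remaining members of $\mathcal S$. Then (F1) and (F2) hold. The chords in (F3) lie on the outer cycle of $G'$, so the subpaths of $Z$ that they cut off are edge-disjoint.
\end{proof}

For a subpath $I$ of a frame $Z$, let $\F(I)$ consist of the faces of $T(Z)$ meeting $I$, together with all faces at those vertices of $I$ that lie on no long face. The \textbf{defect} of $I$ is the defect of $\F(I)$, and its \textbf{load} is $\sum_{f\in\F(I)}|f|$.

\begin{lemma}\label{load}
Take $N$ subpaths of the frames of one family, those on the same frame being vertex-disjoint, with $V$ vertices in total. Their defects sum to at most $2\Phi+2sN$, and their loads sum to at most $16V+4t+2\Phi+2sN$. Likewise, for any $N$ vertices, the defects of the sets of short faces at these vertices sum to at most $2\Phi+2sN$.
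\end{lemma}
\begin{proof}
Join each subpath $I$ to the faces of $\F(I)$. This bipartite graph is planar: push $I$ slightly into its own tree at the vertices on long faces, and then contract it. So its edges can be oriented with all out-degrees at most $2$. Give each edge the defect of its face. The edges leaving faces contribute at most $2\Phi$, and those leaving subpaths at most $2sN$. The same argument works for vertices.

For the loads, note that $|f|$ is at most $4$ plus the defect of $f$. Also $\sum_I|\F(I)|$ is at most the sum of the degrees of the vertices involved, which is at most $4V+t$ by \eqref{euler}.
\end{proof}

Given $d_0\ge8$, call a $3$-face \textbf{good} if each of its vertices has degree at most $d_0$ and lies on at most one long face, and no long face meets it in exactly one vertex.

\begin{lemma}\label{good}
There are at least $\Phi/16-8t/d_0-O(h)$ good $3$-faces. In particular $\Phi=O(t)$.
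\end{lemma}
\begin{proof}
Let $D$ be the total defect of the short faces of length at least $5$. Put $e(v)=\deg v-3$ if $v$ lies on a long face, and $e(v)=\deg v-4$ otherwise. By \eqref{euler}, $\sum_ve(v)\le t-D+4h$.

At most $15D$ of the $4$-faces are flawed because they share a vertex of degree $4$ with a short face of length at least $5$. Let $Q$ be the number of other flawed $4$-faces, so that $\Phi\le16D+Q$. Charge each of these $Q$ faces, and each $3$-face that is not good, to a vertex responsible for this. Suppose that $v$ is charged $q(v)$ faces of the first kind and $b(v)$ of the second.
\begin{itemize}
\item If $\deg v>d_0$, then $b(v)+q(v)\le e(v)+4\le(1+8/d_0)e(v)$.
\item If $\deg v\le d_0$ and $v$ is on no long face, then $b(v)=0$ and $q(v)\le5e(v)$.
\item If $\deg v\le d_0$ and $v$ is on exactly one long face, then exactly $e(v)$ faces meet that face only in $v$. So $b(v)+q(v)\le e(v)$.
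\item For the $O(h)$ remaining vertices, $b(v)+q(v)\le e(v)+1$.
\end{itemize}
Summing gives $\sum_vb(v)+Q/5\le t-D+8t/d_0+O(h)$. The number of good $3$-faces is $t-\sum_vb(v)$, and $D+Q/5\ge\Phi/16$.
\end{proof}

\section{Proof of Theorem \ref{pt}}\label{secpt}
\begin{proof}
Take the families of Lemma \ref{frames}. By \eqref{setting}, all but $o(t)$ triangular faces are attached. Divide the vertices of each frame into subpaths with between $2001k$ and $5000k$ vertices, called \emph{sections}. The faces of $T(Z)$ meeting a section form a face tree of weight at least $2000k$. So Lemma \ref{quiet} gives the following.
\begin{quote}
$(*)$ If a section of defect $o(k)$ meets a $3$-face whose vertices are mild, then $G$ contains $C_k$.
\end{quote}
Order the vertices of each frame linearly along the cycle. Two $3$-faces on the same side of a frame, with all their vertices on it, cannot have the same middle vertex.

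\medskip
\textbf{Case 1:} $\Phi=o(t)$.

Let $\theta\to0$ so slowly that $s=o(\theta k)$ and $\Phi=o(\theta t)$. Consider a vertex whose non-triangular short faces have total length more than $\theta k$. Its degree is large, so all but at most two of its $4$-faces are flawed, and its short faces have defect at least $\theta k/6$. By Lemma \ref{load} there are $O(\Phi/(\theta k))$ such vertices. Hence $o(t/k)$ vertices are not mild, and by Lemma \ref{load} again the defects around them sum to $o(t)$.

Suppose that $\Omega(t)$ triangular faces contain a vertex that is not mild. The short faces around these vertices form $o(t/k)$ fans, where we omit one face if the vertex is on no long face. Each fan is a strip, and by \eqref{euler} their total weight is $O(t)$. Cut each fan into pieces of weight between $k/4$ and $k/2$ and a lighter remainder. The remainders and the last four pieces of the fans contain $o(t)$ faces. So $\Omega(t/k)$ of the other pieces contain $\Omega(k)$ triangular faces each. One of them, together with the next four pieces, has defect $o(k)$. Lemma \ref{pigeon} gives $C_k$.

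Otherwise one family has $\Omega(t)$ attached faces whose vertices are mild. By Lemma \ref{load}, only $o(t/k)$ of its sections have defect at least $\theta k$. These contain the middle vertices of $o(t)$ attached faces. So $(*)$ applies to some other section.

\medskip
\textbf{Case 2:} $\Phi=\Omega(t)$.

By Lemma \ref{good}, we can fix a constant $d_0$ and a family with $\Omega(t)$ good attached faces. We may assume that they all lie inside their frames, that is, in the trees $T(Z)$, or that they all lie outside. Call them \emph{marked}. Their vertices are mild for $\theta=d_0s/k$. By $(*)$ we may assume that, for some constant $c>0$, every section containing a vertex of a marked face of its frame has defect at least $ck$. By Lemmas \ref{load} and \ref{good} there are $O(t/k)$ such sections, with $V=O(t)$ vertices in total.

Cut these sections into \emph{blocks} with between $\varepsilon k$ and $2\varepsilon k$ vertices, where $\varepsilon<1/400$ is a constant. By Lemma \ref{load}, $O(t/k)$ blocks have load more than $k/200$, and the implied constant does not depend on $\varepsilon$. These blocks meet $O(d_0\varepsilon t)$ marked faces. Fix $\varepsilon$ small and unmark those faces. At least $\beta V$ marked faces remain, for a constant $\beta\in(0,1]$, and $V=\Theta(t)$.

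Cut each block into $m=\lceil200/\beta^2\rceil$ nearly equal \emph{segments}. There are $O(t/k)$ segments. The chords on one side of a frame do not cross. So $O(t/k)$ marked faces meet three segments, and $O(t/k)$ pairs of segments are met by a common marked face. By (F3), $O(t/k)$ marked faces have an edge that lies on a long face and joins two different segments. Unmark the faces of these two kinds, which number $o(V)$. Each remaining marked face meets one or two segments of its frame.

\medskip
\textbf{Case 2.1:} At least $\beta V/3$ marked faces meet only one segment.

Some block $I$ contains at least $\beta|V(I)|/3$ of them. Let $l=\Theta(k)$ be the largest number of vertices in a segment of $I$. A segment contains at most $l$ of these faces, so at least $\beta m/7$ segments of $I$ contain at least $\beta l/7$ each.

Take such a segment, and consider its chords on the marked side in order of increasing distance between their ends. Shortcut the segment along these chords one after another. Each step shortens the path, and the longest chord of a marked face shortens it by exactly one. So the ends of the segment are joined, within its vertex set, by paths of at least $\beta l/7$ different lengths, two of them consecutive.

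By Theorem \ref{lev} and the choice of $m$, the ends of $I$ are joined within $V(I)$ by paths of $\Omega(k)$ consecutive lengths. Let $S$ be the subtree of $T(Z)$ formed by the faces meeting $I$. It has weight at most $k/200$. Apply Lemma \ref{basic}(c), with $R$ the arc of $\partial S$ complementary to $I$.

\medskip
\textbf{Case 2.2:} At least $\beta V/3$ marked faces meet two segments.

Then two segments $I,I'$ of a frame $Z$ are both met by $\Omega(k)$ marked faces. Consider $Z$ with its chords on the marked side. The chords from $I$ to $I'$ are linearly ordered, and the regions bounded by two consecutive ones form a strip $U$ with $V(U)\subseteq V(I)\cup V(I')$.

All but $O(1)$ of our marked faces are cells $abb'$ with rungs $ab,ab'$ and with $a$ on neither end rung. The vertex $a$ is on no long face, for otherwise the good face $abb'$ would share $ab$ or $ab'$ with that face and would have been unmarked. By (F2), the cells at $a$ are faces of $G$. So Lemma \ref{switch}(a) gives a switch of step $1$.

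A zone has at most $d_0$ cells, and a vertex common to two zones lies on all cells between them. Hence the switches of every $(4d_0)$th marked face are disjoint. So $U$ has $\Omega(k)$ disjoint switches. Their bypasses lie on faces of $\F(I)\cup\F(I')$ and have at most $k/100$ vertices together.

Suppose first that the marked faces are inside. The end rungs of $U$ divide $T(Z)$ into three trees, and the middle one has all its vertices in $I\cup I'$. So one of the others has weight at least $2k$. Direct $U$ towards it. Divide the first half of the switches into a large constant number of nearly equal consecutive groups. Let $U_0$ be the substrip of the group with fewest vertices, and delete the cells before it. Now Lemma \ref{strip} gives $C_k$.

Suppose finally that the marked faces are outside. Let $S$ and $S'$ be the subtrees of $T(Z)$ formed by the faces meeting $I$ and $I'$. Each has weight at most $k/200$.

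Assume that $S$ and $S'$ have no common face. The component of $T(Z)-S'$ containing $S$ and the component of $T(Z)-S$ containing $S'$ cover $T(Z)$. So we may assume that the first has weight at least $2k$. It avoids $I'$. The ends of the rail in $I$ are joined in $U$ by paths of $\Omega(k)$ consecutive lengths. Apply Lemma \ref{basic}(c) in this component, with $R$ the arc of $\partial S$ between these ends that is not a subpath of $I$.

Now assume that $S''=S\cup S'$ is a tree. The ends of the first and last rungs divide $\partial S''$ into a subpath of $I$, a subpath of $I'$, and two more paths, which carry all the branches at $S''$. By symmetry, the path $R$ joining the ends $p,q$ of the last rung carries weight at least $4k$. Every face at the vertex $a$ of a switch belongs to $S''$ or has all its vertices in $I\cup I'$. So $U$ and the bypasses use only vertices of $\partial S''$.

Apply Lemma \ref{link} to the first half of the switches, with the first cell as $B$ and the inner vertices of $R$ as $X$. In case (b), Lemma \ref{basic}(c) gives $C_k$. In case (a), the vertex $v$ divides $R$ into two paths. One of them, say the one from $v$ to $p$, carries weight at least $2k$. Take the path given by (a) to the rail of $p$, and continue through the second half of the switches to $p$. This gives $v$--$p$ paths of $\Omega(k)$ consecutive lengths, and Lemma \ref{basic}(c) gives $C_k$ again.

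In every case we have contradicted the choice of $(G,k)$.
\end{proof}

\section{Proof of Theorem \ref{mt}}
\begin{proof}
Embed $G$ in the sphere. The integers $k\le n$ with $k<10C_0$ or $k>n/C_0$ lie in a bounded number of intervals $[2^j,2^{j+1})$. Let $\mathcal J$ be the set of $j$ for which $[2^j,2^{j+1})$ contains some $k$ with $10C_0\le k\le n/C_0$ such that $G$ is $C_k$-free.

For $j\in\mathcal J$, let $h_j$ be the number of faces longer than $2^j/C_0$. These faces have length at least $5$, and Theorem \ref{pt} gives $2^jh_j>t/(2C_0)$. On the other hand, by \eqref{euler},
\[\sum_{j\in\mathcal J}2^jh_j\le\sum_{|f|\ge5}2C_0|f|\le10C_0\sum_{|f|\ge5}(|f|-4)\le10C_0t.\]
Hence $|\mathcal J|\le20C_0^2$.
\end{proof}

Corollary \ref{harm} follows because each interval $[2^j,2^{j+1})$ contains one power of two and contributes at most $1$ to the harmonic series. Corollary \ref{faces} is the case of Theorem \ref{pt} in which no face is longer than $k/C_0$.

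For Corollary \ref{tur}, put $\mu=3n-6-|E(G)|=\sum_f(|f|-3)$. By Theorem \ref{pt}, more than $t/(C_0k)$ faces are longer than $k/C_0\ge6$, and each contributes at least $k/(2C_0)$ to $\mu$. So $t\le2C_0^2\mu$, and
\[2n-4=\sum_f(|f|-2)\le t+2\mu\le2(C_0^2+1)\mu.\]

\begin{thebibliography}{99}
\bibitem{Bon} J. A. Bondy, Pancyclic graphs: recent results, in \emph{Infinite and Finite Sets} (Keszthely, 1973), North-Holland, 1975.
\bibitem{CLLS} D. W. Cranston, B. Lidick\'y, X. Liu and A. Shantanam, Planar Tur\'an numbers of cycles: a counterexample, \emph{Electron. J. Combin.} 29(3) (2022).
\bibitem{CL} Q. Cui and O.-H. S. Lo, Tight gaps in the cycle spectrum of 3-connected planar graphs, arXiv:2009.02503.
\bibitem{Dow} C. Dowden, Extremal $C_4$-free/$C_5$-free planar graphs, \emph{J. Graph Theory} 83 (2016), 213--230.
\bibitem{GGMPX} D. Ghosh, E. Gy\H{o}ri, R. R. Martin, A. Paulos and C. Xiao, Planar Tur\'an number of the 6-cycle, \emph{SIAM J. Discrete Math.} 36 (2022).
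\bibitem{GLZ} E. Gy\H{o}ri, A. Li and R. Zhou, The planar Tur\'an number of the seven-cycle, arXiv:2307.06909.
\bibitem{GVZ} E. Gy\H{o}ri, K. Varga and X. Zhu, A new construction for the planar Tur\'an number of cycles, arXiv:2304.05584.
\bibitem{Lev} V. F. Lev, Consecutive integers in high-multiplicity sumsets, \emph{Acta Math. Hungar.} 129 (2010); arXiv:0806.4580, Corollary 1.
\bibitem{Lo} O.-H. S. Lo, Find subtrees of specified weight and cycles of specified length in linear time, arXiv:1902.06484.
\bibitem{Mal} J. Malkevitch, Polytopal graphs, in \emph{Selected Topics in Graph Theory 3}, Academic Press, 1988, 169--188.
\bibitem{MS} B. Mohar and A. Shantanam, work on pancyclicity of 4-connected planar graphs (quoted from memory; not used in the proofs).
\bibitem{MM} J. W. Moon and L. Moser, Simple paths on polyhedra, \emph{Pacific J. Math.} 13 (1963), 629--631.
\bibitem{SWY7} R. Shi, Z. Walsh and X. Yu, Planar Tur\'an number of the 7-cycle, \emph{European J. Combin.} 126 (2025), 104134.
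\bibitem{SWY} R. Shi, Z. Walsh and X. Yu, Dense circuit graphs and the planar Tur\'an number of a cycle, \emph{J. Graph Theory} 108 (2025), 27--38.
\bibitem{TY} R. Thomas and X. Yu, 4-connected projective-planar graphs are Hamiltonian, \emph{J. Combin. Theory Ser. B} 62 (1994), 114--132.
\bibitem{Tut} W. T. Tutte, A theorem on planar graphs, \emph{Trans. Amer. Math. Soc.} 82 (1956), 99--116.
\end{thebibliography}

\end{document}
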